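# Minimax robust tests under dependence with applications to change-point analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that an opponent may replace $r\sqrt n$ out of $n$ observations of a time series by arbitrary values. We determine the largest power that a test can guarantee. The two hypotheses may be arbitrary absolutely regular sequences with mixing coefficients of order $k^{-a}$, $a>1$. Stationarity, moments and densities are not required. Apart from one critical value of $r$, the maximin power is asymptotically that of a Gaussian shift, whose size is given by a variational formula. This extends the optimality theory of Huber, Strassen and Rieder from independent to weakly dependent data, and it fails for $a=1$. For a change in the location of a stationary sequence, we express the power envelope through a robust version of Fisher information. A studentized CUSUM-type process attains the envelope without knowledge of the marginal distribution or the serial dependence.

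keywords: Absolute regularity, Adversarial contamination, CUSUM test, Hodges–Lehmann estimator, Least favourable distribution, Optimal transport, Power envelope.

## 1 Introduction

Let $X_1,\ldots,X_n$ be a stretch of a time series whose law is either $P_n$ or $Q_n$. Before we see the data, an opponent who knows the sample and our test may replace up to $r\sqrt n$ observations. At this scale, the bias caused by outliers and the sampling error are of the same order. A test has to keep its level under every such replacement, and we ask how much power it can guarantee.

For independent data, with neighbourhoods of the marginal distribution in place of the opponent, the answer is classical. Huber (1965) and Huber and Strassen (1973) showed that the optimal test clips the likelihood ratio of each observation. Huber-Carol (1970) and Rieder (1978) showed that its power curve is Gaussian when the neighbourhoods shrink at rate $n^{-1/2}$. These results rest on the product structure, and we know of no counterpart for general dependent data.

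The question is prominent in change-point analysis. In the model $X_i=Y_i+\mu_i$ with stationary noise $(Y_i)$, one tests
$$H_0:\ \mu_1=\dots=\mu_n\qquad\text{against}\qquad H_1:\ \mu_1=\dots=\mu_k\ne\mu_{k+1}=\dots=\mu_n .$$
Vogel and Wendler (2017) proved a functional limit theorem for studentized $U$-quantiles and used it to base a CUSUM test on the Hodges–Lehmann estimator. Their aim was a test that is efficient, robust and valid under unknown dependence. How much efficiency and robustness can be had together, and by which test, was left open.

Our first result (Theorem 2.2) solves the robust testing problem for arbitrary weakly dependent $P_n$ and $Q_n$. The maximin power has the Gaussian form $\Phi(\delta_n-z_\alpha)$, and optimal tests are sums of Lipschitz functions of blocks of observations. No regularity of the likelihood is assumed. The contamination itself forces the Gaussian limit.

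Our second result (Theorems 3.2 and 3.3) concerns a jump of height $h/\sqrt n$ at time $\theta n$. The best guaranteed power is
$$\Phi\Big(|h|\sqrt{\theta(1-\theta)J(\rho_0)}-z_\alpha\Big),\qquad \rho_0=\frac{2r}{|h|\min(\theta,1-\theta)},$$
where $J$ is a functional of the law of the whole noise process. It is attained by a test that does not use this law.

Section 2 contains the general theorem and Section 3 the change-point results. In Section 4 we relate $J$ to Huber's score and to the Hodges–Lehmann estimator. Section 5 discusses the scope of the results, and all theorems are proved in the Appendix.

## 2 A minimax theorem for robust tests under dependence

Let $d(x,y)=\#\{i:x_i\ne y_i\}$ be the Hamming distance. We write $Pf=\int f\,dP$, fix $0<\alpha<1/2$, and let $z_\alpha=\Phi^{-1}(1-\alpha)$, where $\Phi$ is the standard normal distribution function.

**Definition 2.1.** For $r>0$ and a test, i.e., a Borel function $\varphi:\mathbb R^n\to[0,1]$, let
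$$\varphi^+(x)=\sup_{d(x,y)\le r\sqrt n}\varphi(y),\qquad \varphi^-(x)=\inf_{d(x,y)\le r\sqrt n}\varphi(y).$$
We call $P_n\varphi^+$ the *robust size* and $Q_n\varphi^-$ the *robust power* of $\varphi$. The *maximin power* is
$$\pi_n(r)=\sup\{Q_n\varphi^-:\ P_n\varphi^+\le\alpha\}.$$

The functions $\varphi^\pm$ are universally measurable, so the integrals exist. This is the replacement contamination of Donoho and Huber (1983). It allows isolated outliers, patches, and outliers that depend on the entire path.

Robustness for time series has been approached in several ways. Papantoni-Kazakos and Gray (1979) and Boente, Fraiman and Yohai (1987) studied qualitative robustness. Künsch (1984) found optimal bounded-influence estimators for autoregressions, and Martin and Yohai (1986) introduced influence functionals for outlier processes. Portnoy (1977) and Moustakides and Thomas (1984) obtained minimax results for scores of single observations. In contrast, $\pi_n(r)$ is an optimum over all tests.

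The link between adversarial testing and transport problems of the type of Strassen (1965) is known; see Barni and Tondi (2016) and Bhagoji, Cullina and Mittal (2019). Yu (2023) studied the asymptotics of Strassen's problem for product measures.

For a random vector $(X_1,\ldots,X_n)$, let $\beta_k$ be the maximum over $m$ of the total variation distance between the joint law of $(X_i)_{i\le m}$ and $(X_i)_{i\ge m+k}$ and the product of their laws. These are the absolute regularity coefficients.

**Assumption 1.** There are constants $C_0$ and $a>1$, not depending on $n$, such that $\beta_k\le C_0k^{-a}$ for all $k\ge1$.

The optimal tests are built from blocks, which may be chosen in any way that meets the next condition.

**Assumption 2.** The blocks are $N$ disjoint intervals in $\{1,\ldots,n\}$ with lengths $\ell_b$, where $N=o(\sqrt n)$ and $\max_b\ell_b=o(n)$.

Take such blocks covering $\{1,\ldots,n\}$, and let $P_b$ and $Q_b$ be the marginals of $P_n$ and $Q_n$ on block $b$. Let $\mathcal L$ denote the Borel functions, of any number of arguments, with $|f(x)-f(y)|\le d(x,y)$. For $f=(f_1,\ldots,f_N)$ with $f_b\in\mathcal L$, put
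$$M(f)=\sum_b(Q_b-P_b)f_b,\qquad V(f)=\sum_b\operatorname{var}_{P_b}f_b .$$
The opponent can move the statistic $\sum_bf_b$ by at most $r\sqrt n$ under either hypothesis. This suggests the quantity
$$\delta_n(r)=\sup_f\frac{(M(f)-2r\sqrt n)_+}{\sqrt{V(f)}}\in[0,\infty],\tag{1}$$
with the conventions $0/0=0$ and $x/0=\infty$ for $x>0$. Our first main result says that no test of any other form does better.

**Theorem 2.2.** *Let $P_n$ and $Q_n$ satisfy Assumption 1, and let the blocks satisfy Assumption 2. For $0<r_-<r<r_+$,*
$$\Phi\big(\delta_n(r_+)-z_\alpha\big)-o(1)\ \le\ \pi_n(r)\ \le\ \Phi\big(\delta_n(r_-)-z_\alpha\big)+o(1).$$
*The lower bound is achieved by the constant test or by a test that rejects for large values of $\sum_bf_b$ with $f_b\in\mathcal L$.*

The function $\delta_n$ is convex and non-increasing. If $\delta_n(r_0)$ is bounded, the functions $\delta_n$ are therefore uniformly Lipschitz on $[r_1,\infty)$ for each $r_1>r_0$, and the two bounds merge.

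**Corollary 2.3.** *Under the assumptions of Theorem 2.2:*

(A) *If $\limsup\delta_n(r_0)<\infty$ for some $r_0<r$, then $\pi_n(r)-\Phi(\delta_n(r)-z_\alpha)\to0$.*

(B) *If $\delta_n(r_1)\to\infty$ for some $r_1>r$, then $\pi_n(r)\to1$.*

Every subsequence has a further subsequence along which (A) or (B) applies for all $r$ but at most one. Only the Borel structure of $\mathbb R$ enters the statement, so it also holds for multivariate and functional data.

**Remark 2.4.** Three examples mark the limits of the theorem. In each, $P_n$ is the point mass at the zero vector, and the $\eta_j$ are independent Bernoulli variables.

1. *The exponent $a=1$ is not enough.* Let $P(\eta_j=1)=1/n$, $m=\lceil5r\sqrt n\,\rceil$ and $X_i=\max(\eta_{i-m+1},\ldots,\eta_i)$. Then $\beta_k\le(m/n)1_{\{k\le m\}}\le C/k$. The sample vanishes with limiting probability $e^{-1}$, and contains at least $m$ ones with limiting probability $1-e^{-1}$. Hence $\pi_n(r')\to1-e^{-1}+\alpha e^{-1}$ for all $r'\le2r$ and all $\alpha$. This is not a Gaussian power curve.
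2. *Near epoch dependence is not enough.* The same limit arises for $X_i=\sum_{j=1}^i2^{j-i}\eta_j$ with $P(\eta_j=1)=1/n$.
3. *The exceptional value of $r$ can occur.* For $X_i=\eta_i$ with $P(\eta_i=1)=2r/\sqrt n$, we have $\pi_n(r)\to(1+\alpha)/2$.

## 3 Optimal robust detection of changes in the central location

Let $(Y_i)_{i\in\mathbb Z}$ be strictly stationary and satisfy Assumption 1. For $h\ne0$ and $0<\theta<1$, let $Q_n$ be the law of
$$X_i=Y_i+hn^{-1/2}1_{\{i>\theta n\}},\qquad i=1,\ldots,n .$$
The null hypothesis is nonparametric. It is the set $\mathcal H_n$ of the laws of $n$ consecutive terms of strictly stationary sequences with $\beta_{\lfloor n^{2/3}\rfloor}\le n^{-1/2}$. For large $n$ it contains the law of $(Y_i+\mu)_{i\le n}$ for every $\mu$. Tests $\varphi_n$ have *robust level $\alpha$* if
$$\limsup_{n\to\infty}\ \sup_{P\in\mathcal H_n}P\varphi_n^+\le\alpha .$$

Robust change-point tests for dependent data have been built from $M$-estimators (Hušková and Marušiaková, 2012), bounded transformations (Dürre and Fried, 2019) and $U$-quantiles (Vogel and Wendler, 2017; Dehling, Fried and Wendler, 2020). Dehling, Vogel and Wendler (2026) compare the local power of two constructions based on $U$-statistics. These papers analyse particular statistics. Li and Yu (2021) and Tang, Chen, Li and Yu (2026) give rates for detection under contamination, and Rieder (1981) treats two-sample rank tests for independent data. We seek the exact optimum under dependence.

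Let $\mathcal S$ be the set of smooth functions $\psi:\mathbb R^m\to\mathbb R$, $m\ge1$, which are bounded together with each of their derivatives. Write $\psi_i=\psi(Y_{i+1},\ldots,Y_{i+m})$ and $D=\partial_1+\dots+\partial_m$. We attach three numbers to $\psi$: its slope under a shift, its long-run variance, and its sensitivity to outliers,
$$ED\psi=E(D\psi)_0,\qquad \sigma^2(\psi)=\sum_{i\in\mathbb Z}\operatorname{cov}(\psi_0,\psi_i),\qquad \omega(\psi)=\sum_{j=1}^m\operatorname{osc}_j\psi .$$
Here $\operatorname{osc}_j\psi$ is the supremum of the changes in $\psi$ caused by altering its $j$th argument. Thus $\omega$ plays the role of the gross-error sensitivity of Hampel (1974).

**Definition 3.1.** For $\rho\ge0$, the *robust information* of $(Y_i)$ is
$$J(\rho)=\sup_{\psi\in\mathcal S}\big\{2ED\psi-2\rho\,\omega(\psi)-\sigma^2(\psi)\big\}=\sup_{\psi\in\mathcal S}\frac{(ED\psi-\rho\,\omega(\psi))_+^2}{\sigma^2(\psi)}.\tag{2}$$

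The two expressions agree, as one sees by rescaling $\psi$. For $m=1$, $\rho=0$ and independent data, (2) is the variational form of Fisher information used by Huber (1964). The function $J$ is non-increasing, convex and lower semicontinuous. It is therefore right-continuous and has at most one discontinuity, at which it drops from $\infty$ to a finite value. Put
$$\theta_*=\min(\theta,1-\theta),\qquad \rho_0=\frac{2r}{|h|\theta_*}.$$

**Theorem 3.2.** (A) *All tests of robust level $\alpha$ satisfy*
$$\limsup_{n\to\infty}Q_n\varphi_n^-\le\Phi\Big(|h|\sqrt{\theta(1-\theta)J(\rho_0-)}-z_\alpha\Big).$$
(B) *For $\theta=1/2$, the same bound holds for all tests whose robust size is at most $\alpha+o(1)$ under the single law of $(Y_i+h/(2\sqrt n))_{i\le n}$.*

The tests in Theorem 3.2 may depend on $h$, $\theta$ and the law of the noise. We now construct a test that reaches the bound without using this law. For data without outliers, such adaptive procedures are known in models driven by independent innovations (Drost, Klaassen and Werker, 1997). We maximize an empirical version of (2), in the spirit of score matching (Cox, 1985; Hyvärinen, 2005). An opponent could steer the choice among nearly tied maximizers, so we average with exponential weights instead (see Catoni, 2004).

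Let $\kappa=\log n$, $L=\lfloor n^{3/4}\rfloor$, $N=\lfloor n/L\rfloor$ and $\ell=L-\lfloor n^{2/3}\rfloor$. Denote the observed blocks by $\mathbf X_b=(X_{(b-1)L+1},\ldots,X_{(b-1)L+\ell})$, $b\le N$, and the empirical variance over these blocks by $\widehat{\operatorname{var}}$.

Let $\mathcal T\subset\mathcal S$ be the countable set of real trigonometric polynomials with rational frequencies and coefficients. Choose nonempty sets $\mathcal T_n\uparrow\mathcal T$ with at most $n$ elements. Each $\psi\in\mathcal T_n$ is to have at most $\kappa$ arguments, and $\psi$ and its derivatives up to order two are to be bounded by $\kappa$. For each pair $j=(\psi,\mu)$ with $\psi\in\mathcal T_n$ and $\mu\in n^{-1}\mathbb Z\cap[-\kappa,\kappa]$, define $\omega_j=\omega(\psi)$ and
$$\chi_j(x)=\kappa\tanh\Big(\frac1{\kappa\sqrt\ell}\sum_{i=0}^{\ell-m}\{\psi(x_{i+1},\ldots,x_{i+m})-\mu\}\Big),\qquad x\in\mathbb R^\ell .$$
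Given a tuning constant $\rho$, let
$$\hat C_j=\frac2{N\sqrt\ell}\sum_bD\chi_j(\mathbf X_b)-2\rho\,\omega_j-\widehat{\operatorname{var}}(\chi_j),\qquad \hat w_j=\frac{\exp(\kappa^2\hat C_j)}{\sum_i\exp(\kappa^2\hat C_i)} ,$$
and set $\hat\chi=\sum_j\hat w_j\chi_j$, $\hat\omega=\sum_j\hat w_j\omega_j$ and $\hat\sigma^2=\max\{\widehat{\operatorname{var}}(\hat\chi),1/\kappa\}$. The CUSUM process and its studentized, bias-corrected versions are
$$Z_n(s)=\frac1{\sqrt N}\sum_{b>Ns}\Big(\hat\chi(\mathbf X_b)-\frac1N\sum_{b'}\hat\chi(\mathbf X_{b'})\Big),\qquad T_n^\pm(s)=\frac{\pm Z_n(s)-r\hat\omega\max(s,1-s)}{\hat\sigma\sqrt{s(1-s)}} .$$
For $0<\epsilon<1/2$ and a Brownian bridge $B$, let $c_{\alpha,\epsilon}$ be the $(1-\alpha)$-quantile of $\sup_{\epsilon\le s\le1-\epsilon}|B(s)|/\sqrt{s(1-s)}$.

**Theorem 3.3.** *For every $\rho>0$, both tests below have robust level $\alpha$. The power bounds hold whenever $\rho\ge\rho_0$ and $J(\rho)>0$.*

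(A) *The test that rejects if $T_n^{\operatorname{sign}h}(\theta)>z_\alpha$ satisfies*
$$\liminf Q_n\varphi_n^-\ge\Phi\Big(|h|\sqrt{\theta(1-\theta)J(\rho)}-z_\alpha\Big).$$

(B) *The test that rejects if $\sup_{\epsilon\le s\le1-\epsilon}\max_\pm T_n^\pm(s)>c_{\alpha,\epsilon}$ satisfies the same bound with $c_{\alpha,\epsilon}$ in place of $z_\alpha$, for every $\theta\in[\epsilon,1-\epsilon]$.*

Taking $\rho=\rho_0$ and combining the two theorems gives the formula of the introduction.

**Corollary 3.4.** *If $J$ is continuous at $\rho_0$, the largest limiting robust power among tests of robust level $\alpha$ is $\Phi(|h|\sqrt{\theta(1-\theta)J(\rho_0)}-z_\alpha)$. For $J(\rho_0)>0$ it is attained by the test in Theorem 3.3 (A), simultaneously for all such noise processes.*

**Remark 3.5.** The test in Theorem 3.3 (B) needs neither the time nor the direction of the change. The price is the difference $c_{\alpha,\epsilon}-z_\alpha$. It tends to zero as $\alpha\to0$, because the tail of the supremum at $c$ is of order $c\,\Phi'(c)$ (Miller and Siegmund, 1982).

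## 4 Examples

**Independent noise.** Given $\psi\in\mathcal S$, the function $y\mapsto\sum_jE\psi(Y_1,\ldots,Y_{j-1},y,Y_{j+1},\ldots,Y_m)$ has the same slope as $\psi$, and its $\sigma^2$ and $\omega$ are no larger. So $m=1$ suffices in (2).

Suppose the density $f$ has finite Fisher information and score $\Lambda=-f'/f$, and let $0<\rho<E\Lambda_+$. Clip $\Lambda$ at the points $c'<0<c''$ with $E(\Lambda-c'')_+=E(c'-\Lambda)_+=\rho$, and call the result $\tilde\Lambda$. Then
$$E\psi'=E\psi\Lambda\le\sigma(\psi)\|\tilde\Lambda\|_2+\rho\,\omega(\psi),$$
with equality in the limit $\psi\to\tilde\Lambda$. Hence $J(\rho)=E\tilde\Lambda^2$, and we recover the clipped score of Huber-Carol and Rieder.

**Gaussian copula noise.** Vogel and Wendler (2017) simulate $Y_i=F^{-1}(\Phi(G_i))$, where $F$ is a $t$ distribution with density $f$, and $(G_i)$ is a standardized Gaussian AR(1) process with coefficient $\tau\in(0,1)$. The score of the Hodges–Lehmann estimator is $\psi=F$. For every $\rho$, its ratio in (2) is at most $1/\sigma_{\rm HL}^2$, the reciprocal of the long-run variance of that estimator.

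To bound $J$, let $q(z)=f(F^{-1}(\Phi(z)))/\Phi'(z)$, which is bounded with bounded derivative, and put
$$\varepsilon=\frac{G_1-\tau G_0}{\sqrt{1-\tau^2}},\qquad A=\frac{q(G_1)-\tau q(G_0)}{\sqrt{1-\tau^2}} .$$
The location score of the transition density is $S=\varepsilon A-q'(G_1)=\varepsilon A-\partial_\varepsilon A$. Gaussian integration by parts gives $E(S\mid Y_0)=0$ and $ES^2=EA^2+Eq'(G_1)^2$. For $\tau=0$ the last expression is the Fisher information $I(F)$.

A bounded function $\psi(Y_0,Y_1)$ with $E(\psi\mid Y_0)=0$ has $\sigma^2(\psi)=E\psi^2$. If smooth, compactly supported functions converge to it boundedly and almost everywhere, their slopes tend to $E\psi S$ and their long-run variances tend to $E\psi^2$. Letting $\psi\to S$ in $L_2$ gives $J(0)\ge ES^2$. Since $\operatorname{cov}(q(G_0),q(G_1))\le\tau\operatorname{var}q(G_0)$, we obtain
$$\lim_{\rho\downarrow0}J(\rho)=J(0)\ge I(F)-\frac{2\tau}{1+\tau}\big(Eq(G_0)\big)^2 .$$

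For the Cauchy distribution, $I(F)=1/2$, and quadrature gives $Eq(G_0)=\pi^{-1}\int\sin^2(\pi\Phi(z))\,dz\approx0.464$. At the value $\tau=0.4$ used in their simulations, the lower bound is about $0.377$, whereas their formula for $\sigma^2_{\rm HL}$ gives $1/\sigma_{\rm HL}^2\approx0.133$. Under light contamination, the Hodges–Lehmann score thus uses at most about 35% of the available information. This share tends to zero as $\tau\to1$.

## 5 Summary and discussion

With $r\sqrt n$ arbitrary outliers, testing between two weakly dependent sequences is asymptotically a Gaussian shift problem, apart from one critical value of $r$. For a change in location, the trade-off between efficiency and robustness is described by the single function $J$, and the optimal score can be learned from the contaminated data.

The results have four limitations. First, exact optimality is proved for a specified alternative, as is usual for a power envelope. For an unknown change time we only have the bound of Theorem 3.3 (B). Second, for $\theta\ne1/2$ the upper bound uses the full null hypothesis $\mathcal H_n$, and a smaller one might permit more power. Third, we assume mixing of the observations themselves. Remark 2.4 shows that this cannot be relaxed to near epoch dependence in Theorem 2.2. Finally, the test of Section 3 is designed to prove attainability, and we make no claim about its behaviour in small samples.

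## A Proof of Theorem 2.2

We may assume $1<a<2$, and we put $p=1+a\in(2,3)$. The letter $C$ denotes constants that do not depend on $n$, and a function is called smooth if it belongs to $\mathcal S$. Let $W(P,Q)$ be the minimum of $Ed(X,Y)$ over all couplings of $P$ and $Q$. We use three known results.

**(K) Duality.** The minimum is attained, and $W(P,Q)=\sup\{(Q-P)f:f\in\mathcal L\text{ smooth}\}$. To obtain this form, apply the Kantorovich–Rubinstein theorem (Villani, 2009, Chapter 5) to the metrics $\sum_i\min(1,K|x_i-y_i|)$ and mollify the dual functions. Then let $K\to\infty$, using tightness of the set of couplings.

**(G) Maximal coupling** (Goldstein, 1979). Two random sequences $(U_j)$ and $(U_j')$ with values in a Polish space can be coupled so that, for every $k$, the probability of $(U_j)_{j\ge k}\ne(U_j')_{j\ge k}$ equals the total variation distance between the laws of these tails.

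**(M) Minimax theorem** (Fan, 1953). Let $\Gamma(g,f)$ be affine in each argument and continuous in $g$, where $g$ ranges over a compact convex set and $f$ over a convex set. Then $\min_g\sup_f\Gamma=\sup_f\min_g\Gamma$.

**Lemma A.1.** *Let $X\sim P$ satisfy Assumption 1, and let $m<n$. There is a vector $X^*$ with $X_i^*=X_i$ for $i\le m$, whose remaining part is an independent copy of $(X_i)_{i>m}$, such that $P(d(X,X^*)\ge k)\le\beta_k$ for all $k$. For every partition into $N$ intervals, $W(P,\bigotimes_bP_b)\le CN$.*

*Proof.* Apply (G) to $U_j=(X_1,\ldots,X_m,X_{m+j})$, with the last entry set to zero once $m+j>n$. Take $P$ as the first law and the product of its two marginals as the second. The $k$th tails are at distance at most $\beta_k$, and at distance zero for $k>n-m$. If the $k$th tails agree, then $d(X,X^*)<k$. In particular $Ed(X,X^*)\le\sum_k\beta_k$, and the second claim follows by cutting off one interval after another. ∎

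Coupling is a standard route to concentration for Lipschitz functions; see Marton (1996), Chazottes, Collet, Külske and Redig (2007), and Gouëzel and Melbourne (2014). Combined with the classical doubling argument for moments of mixing sums, it gives the following bound.

**Lemma A.2.** *If a law $P$ on $\mathbb R^\ell$ satisfies Assumption 1, then*
$$\|f-Pf\|_{L_p(P)}\le C\sqrt\ell\qquad\text{for all }f\in\mathcal L.\tag{3}$$

*Proof.* For $q\in\{2,p\}$, let $A_q(\ell)$ be the supremum of $\|f-Pf\|_q$ over all such laws of dimension at most $\ell$ and all $f\in\mathcal L$. Clearly $A_q(1)\le1$.

Split a vector $X$ of dimension at most $2\ell$ into two parts of dimension at most $\ell$, and let $X^*=(U,U')$ be as in Lemma A.1. Then $\|d(X,X^*)\|_q\le C\ell^{1-a/q}$. Write $f(X^*)-Ef(X^*)=u+v$ with $u=E(f(X^*)\mid U)-Ef(X^*)$. Here $u$ is a centred function in $\mathcal L$ of $U$. Given $U$, the term $v$ is a centred function in $\mathcal L$ of $U'$. By orthogonality,
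$$A_2(2\ell)\le\sqrt2A_2(\ell)+C\ell^{1-a/2}.$$
Since $a>1$, iteration gives $A_2(\ell)\le C\sqrt\ell$.

Taylor's formula and $|u+tv|^{p-2}\le|u|^{p-2}+|tv|^{p-2}$ yield
$$|u+v|^p\le|u|^p+p|u|^{p-2}uv+3|u|^{p-2}v^2+|v|^p .$$
The second term has mean zero, so $E|u+v|^p\le2A_p(\ell)^p+3A_2(\ell)^p$. As $1-a/p<1/2$, we get $A_p(2\ell)\le2^{1/p}A_p(\ell)+C\sqrt\ell$. Since $2^{1/p}<\sqrt2$, iteration proves (3). ∎

We call a family of laws *concentrated* if (3) holds with a common constant. The property is inherited by laws $R\le2P$. For concentrated laws on blocks satisfying Assumption 2, it gives the uniform Lyapunov condition
$$\gamma_n:=n^{-p/2}\sup_f\sum_bP_b|f_b-P_bf_b|^p\le C\Big(\max_b\ell_b/n\Big)^{p/2-1}\to0,\tag{4}$$
and also $\sup_fV(f)=O(n)$.

The next lemma shows that the cost of an optimal transport is nearly deterministic. This turns a bound on the expected number of replacements into a bound on their actual number.

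**Lemma A.3.** *Let $P_b,Q_b$ be concentrated laws on blocks satisfying Assumption 2, with $\sum_bW(P_b,Q_b)=O(\sqrt n)$. Let $(\xi_b,\xi_b')$ be independent optimal couplings of $P_b$ and $Q_b$. Then*

(A) $\ \sup_f\sum_b\operatorname{var}\big(f_b(\xi_b')-f_b(\xi_b)\big)=o(n)$,

(B) $\ \sum_bd(\xi_b,\xi_b')=\sum_bW(P_b,Q_b)+o_P(\sqrt n)$.

*Proof.* Let $\zeta_b$ be the centred version of $f_b(\xi_b')-f_b(\xi_b)$. Then $\sum E|\zeta_b|\le2\sum W(P_b,Q_b)=O(\sqrt n)$. By (4) for both families, $\sum E|\zeta_b|^p=o(n^{p/2})$. Part (A) follows from
$$\zeta^2\le\eta\sqrt n\,|\zeta|+(\eta\sqrt n)^{2-p}|\zeta|^p,$$
which holds for every $\eta>0$.

By (K), choose $f_b$ with $(Q_b-P_b)f_b\ge W(P_b,Q_b)-1/N$. The variables $d(\xi_b,\xi_b')-f_b(\xi_b')+f_b(\xi_b)$ are nonnegative, and their sum has mean at most one. Part (B) now follows from (A). ∎

We next construct the least favourable laws.

**Lemma A.4.** *Let $P_b,Q_b$ be concentrated laws on blocks satisfying Assumption 2. Suppose that, for constants $c,\delta\ge0$,*
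$$M(f)\le(c+o(1))\sqrt n+\delta\sqrt{V(f)}\tag{5}$$
*uniformly over smooth $f_b\in\mathcal L$. Then there are probability measures $R_b=(1+g_b)P_b$ with*
$$\max_b\|g_b\|_\infty\to0,\qquad\sum_bP_bg_b^2\le\delta^2,\qquad\sum_bW(R_b,Q_b)\le(c+o(1))\sqrt n .$$

*Proof.* Let $\eta=\eta_n\to0$ so slowly that $\eta^{3-2p}\gamma_n\to0$. Let $\mathcal G$ be the set of all $(g_b)$ with $P_bg_b=0$, $|g_b|\le2\delta\eta$ and $\sum P_bg_b^2\le\delta^2$. It is convex and weakly compact in $\prod_bL_2(P_b)$. By (K) and (M),
$$\min_{g\in\mathcal G}\sum_bW\big((1+g_b)P_b,Q_b\big)=\sup_f\min_{g\in\mathcal G}\Big\{M(f)-\sum_bP_b(g_bf_b)\Big\},\tag{6}$$
where the supremum is over smooth $f_b\in\mathcal L$.

Given $f$, let $\tilde f_b$ be $f_b-P_bf_b$ clipped at $\pm\eta^2\sqrt n$. Put
$$\lambda=\delta\big/\max\{\sqrt{V(f)},\eta\sqrt n\},\qquad g_b=\lambda(\tilde f_b-P_b\tilde f_b).$$
Then $g\in\mathcal G$. By (4),
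$$\sum_bP_b(g_bf_b)\ge\lambda\big(V(f)-\eta^{4-2p}\gamma_nn\big)\ge\delta\sqrt{V(f)}-\delta\eta\sqrt n-\delta\eta^{3-2p}\gamma_n\sqrt n .$$
Together with (5), this bounds (6) by $(c+o(1))\sqrt n$. ∎

**Lemma A.5.** *Let $P_n'=\bigotimes P_b'$ and $R_n'=\bigotimes(1+g_b)P_b'$ be probability measures on $\mathbb R^n$ with $\max_b\|g_b\|_\infty\to0$ and $\limsup\sum_bP_b'g_b^2\le\delta^2$. Suppose that*

1. *$P_n$ and $P_n'$ can be coupled at distance $o_P(\sqrt n)$, and*
2. *$Q_n$ and $R_n'$ can be coupled at distance at most $(c+o_P(1))\sqrt n$, where $c<2r$.*

*Then, with $\lambda=\exp(\delta z_\alpha-\delta^2/2)$, all tests satisfy*
$$\limsup\,(Q_n\varphi_n^--\lambda P_n\varphi_n^+)\le\Phi(\delta-z_\alpha)-\lambda\alpha .\tag{7}$$

*Proof.* Fix $0<\eta<\min(r,2r-c)$, and put $k=\lfloor r\sqrt n\rfloor$ and $j=\lfloor\eta\sqrt n\rfloor$. Let $\varphi^\circ(x)=\sup\{\varphi_n(y):d(x,y)\le k-j\}$.

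If $d(x,x')\le j$, then $\varphi^\circ(x')\le\varphi_n^+(x)$. If $d(x',y)\le2k-j$, there is a point within $k-j$ of $x'$ and within $k$ of $y$, so that $\varphi_n^-(y)\le\varphi^\circ(x')$. With $L_n=\prod_b(1+g_b)$, the two couplings therefore give
$$Q_n\varphi_n^--\lambda P_n\varphi_n^+\le R_n'\varphi^\circ-\lambda P_n'\varphi^\circ+o(1)\le P_n'(L_n-\lambda)_++o(1).$$

Pass to a subsequence along which $\sum P_b'g_b^2\to\delta_1^2\le\delta^2$. Under $P_n'$, we have $\sum g_b^2\to\delta_1^2$ in probability. By Lindeberg's theorem, $\log L_n$ converges in law to $\delta_1G-\delta_1^2/2$, where $G$ is standard normal. Moreover, $P_n'L_n^2$ is bounded. Hence
$$P_n'(L_n-\lambda)_+\to E(e^{\delta_1G-\delta_1^2/2}-\lambda)_+\le E(e^{\delta G-\delta^2/2}-\lambda)_+=\Phi(\delta-z_\alpha)-\lambda\alpha,$$
where the inequality is Jensen's. ∎

*Proof of Theorem 2.2.* It suffices to argue along subsequences. By Lemma A.1, $P_n$ and $Q_n$ can be coupled with $\bigotimes P_b$ and $\bigotimes Q_b$, respectively, at distance $O_P(N)=o_P(\sqrt n)$. By Lemma A.2, the block laws are concentrated.

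*Upper bound.* We may assume that $\delta_n(r_-)$ has a finite limit. Let $\delta$ be any larger number. Then (5) holds with $c=2r_-$, and Lemma A.4 provides laws $R_b$. By Lemma A.3 (B), $\bigotimes R_b$ and $Q_n$ can be coupled at distance at most $(2r_-+o_P(1))\sqrt n$. Lemma A.5 with $P_b'=P_b$ gives $\limsup\pi_n(r)\le\Phi(\delta-z_\alpha)$.

*Lower bound.* If $\delta_n(r_+)\to0$, use the constant test $\alpha$. Otherwise let $0<\delta<\lim\delta_n(r_+)$. For given $f$, write $S=\sum_b(f_b-P_bf_b)$. Since $S\in\mathcal L$, the opponent changes $S$ by at most $r\sqrt n$, and passing to independent blocks changes it by $o_P(\sqrt n)$.

Suppose first that $\sum W(P_b,Q_b)/\sqrt n\to\infty$. By (K), choose $f$ with $M(f)/\sqrt n\to\infty$, and reject if $S>M(f)/2$. With independent blocks, $S$ has variance $O(n)$ under both hypotheses. So the robust size tends to zero and the robust power to one.

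Now suppose that $\sum W(P_b,Q_b)=O(\sqrt n)$. Choose $f$ with $M(f)\ge2r_+\sqrt n+\delta\sqrt{V(f)}$, and assume that $V(f)/n\to v\ge0$. By (4), $S/\sqrt n$ converges in law to $\mathcal N(0,v)$ under $P_n$. By Lemma A.3 (A), $(S-M(f))/\sqrt n$ has the same limit under $Q_n$. For $\alpha'<\alpha$, reject if $S>r_+\sqrt n+z_{\alpha'}\sqrt{V(f)}$. The robust size is at most
$$P_n\Big(S>(r_+-r)\sqrt n+z_{\alpha'}\sqrt{V(f)}\Big)\le\alpha'+o(1),$$
and the robust power is at least
$$Q_n\Big(S-M(f)>-(r_+-r)\sqrt n+(z_{\alpha'}-\delta)\sqrt{V(f)}\Big)\ge\Phi(\delta-z_{\alpha'})-o(1).$$
Both bounds remain true for $v=0$, because $r_+>r$. Finally, let $\alpha'\uparrow\alpha$ and $\delta\uparrow\lim\delta_n(r_+)$. ∎

## B Proof of Theorem 3.2

We first derive an inequality of type (5) from the definition of $J$.

**Lemma B.1.** *Let $J=J(\rho)<\infty$, $\ell/\sqrt n\to\infty$, $\ell/n\to0$ and $t=O(n^{-1/2})$. Let $P^t$ be the law of $(Y_1+t,\ldots,Y_\ell+t)$. Uniformly over smooth $f\in\mathcal L$,*
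$$(P^t-P^0)f\le|t|\Big\{\rho\ell+\sqrt{J\ell\operatorname{var}_{P^0}f}+o(\ell)\Big\}.$$

*Proof.* Put $f^s(y)=f(y_1+s,\ldots,y_\ell+s)$. Then $(P^t-P^0)f=\int_0^tEDf^s\,ds$ and $\omega(f^s)\le\ell$. Applying (2) to $\pm f^s$ gives
$$|EDf^s|\le\rho\ell+\sqrt J\,\sigma(f^s).\tag{8}$$
Group the terms of $\sum_if_i^s$ by the residue of $i$ modulo $\ell$. Minkowski's inequality then gives
$$\sigma^2(f^s)\le\ell\Big(\operatorname{var}_{P^s}f+2\sum_{b\ge1}|\operatorname{cov}(f_0^s,f_{b\ell}^s)|\Big).$$
For $b=1$, Lemmas A.1 and A.2 and the Cauchy–Schwarz inequality bound the covariance by $C\sqrt\ell\,\ell^{1-a/2}$. For $b\ge2$ it is at most $2\ell^2\beta_{(b-1)\ell}$, because $|f^s-Ef^s|\le\ell$. The sum is thus $o(\ell)$, and
$$\sigma^2(f^s)\le\ell\operatorname{var}_{P^s}f+o(\ell^2).\tag{9}$$

In particular $\sigma(f^s)\le C\ell$. By (8) and (K), $W(P^s,P^0)=O(\ell/\sqrt n)$ for $|s|\le|t|$. Lemma A.3 (A), applied to $\lfloor n/\ell\rfloor$ copies of this pair, shows that $\operatorname{var}_{P^s}f=\operatorname{var}_{P^0}f+o(\ell)$, uniformly in $s$ and $f$. Insert this into (9) and (8). ∎

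*Proof of Theorem 3.2.* Fix $\rho<\rho_0$ with $J=J(\rho)<\infty$. If there is no such $\rho$, there is nothing to prove. It suffices to bound the limiting power by $\Phi(\delta-z_\alpha)$, where $\delta=|h|\sqrt{\theta(1-\theta)J}$.

*Part (B).* Subtract $h/(2\sqrt n)$ from all observations, and divide each half of the sample into blocks with lengths of order $n^{2/3}$. Lemma B.1 and the Cauchy–Schwarz inequality give (5) with this $\delta$ and $c=|h|\rho/2<2r$. Now conclude as for the upper bound in Theorem 2.2.

*Part (A).* The class $\mathcal H_n$ is translation invariant. We may therefore assume that the longer segment is unshifted and the shorter one is shifted by $t=\pm h/\sqrt n$.

Take $\ell=\lfloor n^{11/20}\rfloor$, $N=\lfloor n/\ell\rfloor$, $P=P^0$ and $Q=P^t$. By Lemma B.1, $N$ copies of $(P,Q)$ satisfy (5) with the constants $|h|\rho$ and $|h|\sqrt J$. Average the functions $g_b$ given by Lemma A.4. By convexity, we obtain a law $R=(1+g)P$ with
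$$\|g\|_\infty\to0,\qquad N\,Pg^2\le h^2J,\qquad N\,W(R,Q)\le(|h|\rho+o(1))\sqrt n.\tag{10}$$

We build a stationary null law from $R^0=(1+\theta_*g)P$. Mark the integers independently with probability $n^{-3/5}$. From each mark until the next one, write down a fresh sequence of independent blocks with law $R^0$, cutting the last block short. The resulting sequence is strictly stationary and starts afresh at every mark, so $\beta_k\le(1-n^{-3/5})^k$. For large $n$, the law $P_n$ of its first $n$ terms thus belongs to $\mathcal H_n$.

Condition on the marks, and denote the conditional law by $P_n^{\rm c}$. With probability tending to one, $\{1,\ldots,n\}$ contains at most $n^{0.42}=o(N)$ marks. Consider any sequence of such configurations. The block boundaries and the change point divide the sample into pieces $I$. The shorter segment contains $(\theta_*+o(1))N$ of them, and the longer one $(1-\theta_*+o(1))N$.

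Each piece is part of a block. Let $P_I,Q_I,R_I,R_I^0$ be the corresponding marginals. Then
$$R_I=(1+g_I)P_I,\qquad R_I^0=(1+\theta_*g_I)P_I,$$
where $g_I$ is a conditional expectation of $g$. Moreover, $P_Ig_I^2\le Pg^2$ and $W(R_I,Q_I)\le W(R,Q)$. We verify the conditions of Lemma A.5 for $P_n^{\rm c}$, $Q_n$ and
$$P_n'=\bigotimes_IR_I^0,\qquad R_n'=\bigotimes_{I\text{ in the shorter segment}}R_I\ \otimes\bigotimes_{I\text{ in the longer segment}}P_I .$$

First, $P_n^{\rm c}$ and $P_n'$ differ only in that the block containing the change point is split in two. On this block, $R^0$ and its marginals are within total variation distance $o(1)$ of $P$ and its marginals. By Lemma A.1, $P_n^{\rm c}$ and $P_n'$ can be coupled at distance $O_P(1)$.

Second, cutting $Q_n$ into the independent pieces $I$ costs $O_P(N)=o_P(\sqrt n)$. By stationarity, the pieces have laws $Q_I$ in the shorter segment and $P_I$ in the longer one. By (10) and Lemma A.3 (B), $Q_n$ and $R_n'$ can be coupled at distance at most $(\theta_*|h|\rho+o_P(1))\sqrt n$. Here $\theta_*|h|\rho<2r$.

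Third, the densities of the factors of $R_n'$ with respect to those of $P_n'$ are
$$1+\frac{(1-\theta_*)g_I}{1+\theta_*g_I}\qquad\text{and}\qquad1-\frac{\theta_*g_I}{1+\theta_*g_I}$$
in the shorter and the longer segment, respectively. They tend to one uniformly. By (10), their variances add up to at most
$$\big\{\theta_*(1-\theta_*)^2+(1-\theta_*)\theta_*^2+o(1)\big\}N\,Pg^2\le\delta^2+o(1).$$

Hence (7) holds for $P_n^{\rm c}$. The sequence of configurations was arbitrary, so it holds uniformly over them. Averaging over the marks gives (7) for $P_n$. Since $P_n\varphi_n^+\le\alpha+o(1)$, the proof is complete. ∎

## C Proof of Theorem 3.3

**Lemma C.1.** *The supremum in (2) may be restricted to $\mathcal T$.*

*Proof.* For $\psi\in\mathcal S$ and $K\in\mathbb N$, let $\psi^K(y)=\psi(K\sin(y_1/K),\ldots,K\sin(y_m/K))$. Then $\omega(\psi^K)\le\omega(\psi)$. As $K\to\infty$, we have $\psi^K\to\psi$ and $D\psi^K\to D\psi$ boundedly and pointwise. The covariance at lag $i>m$ is bounded by $C\|\psi\|_\infty^2\beta_{i-m}$. By dominated convergence, $ED\psi^K\to ED\psi$ and $\sigma^2(\psi^K)\to\sigma^2(\psi)$.

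Each $\psi^K$ is smooth and has period $2\pi K$ in every argument, so it is a $C^1$-limit of elements of $\mathcal T$. The three functionals in (2) are continuous in the $C^1$ norm. ∎

*Proof of Theorem 3.3.* We write $\tilde O(x)$ for $O(x\log^Cn)$ and $\partial=\ell^{-1/2}D$. Size and power are treated together. For the size, let $(Y_i)_{i\le n}$ have an arbitrary law in $\mathcal H_n$, which may vary with $n$, and put $h=0$.

In both cases the joint law of the noise blocks $\mathbf Y_b$ is within total variation distance $N\beta_{\lfloor n^{2/3}\rfloor}\to0$ of a product law. We may therefore take these blocks to be independent and identically distributed. The observed blocks $\mathbf X_b$ arise by adding the jump and replacing at most $r\sqrt n$ values. All estimates below hold simultaneously for all such replacements.

*Step 1: The weights are nearly deterministic.* Define
$$C_j=2E\partial\chi_j(\mathbf Y_1)-2\rho\omega_j-\operatorname{var}\chi_j(\mathbf Y_1),$$
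and let $w_j$ be the weights formed from $C_j$ in place of $\hat C_j$. Put
$$\chi=\sum_jw_j\chi_j,\quad\bar\omega=\sum_jw_j\omega_j,\quad e=E\partial\chi(\mathbf Y_1),\quad v=\operatorname{var}\chi(\mathbf Y_1),\quad\bar\sigma^2=\max(v,1/\kappa).$$

Let $f$ be one of the functions $\chi_j,\chi_j^2,\partial\chi_j,\chi,\chi^2,\partial\chi$. There are $\tilde O(n^2)$ of them. By the chain rule, $f$ and $\partial f$ are $\tilde O(1)$, and altering one argument changes $f$ by $\tilde O(\ell^{-1/2})$. Hence the jump and the outliers together satisfy
$$\sum_b|f(\mathbf X_b)-f(\mathbf Y_b)|=\tilde O(\sqrt N).$$
By Hoeffding's maximal inequality and a union bound, there is an event of probability tending to one on which
$$\max_f\max_{k\le N}\Big|\sum_{b\le k}\big(f(\mathbf X_b)-Ef(\mathbf Y_1)\big)\Big|=\tilde O(\sqrt N),\tag{11}$$
and on which the same holds with $\mathbf Y_b$ in place of $\mathbf X_b$. We work on this event.

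It follows that $\max_j|\hat C_j-C_j|=\tilde O(N^{-1/2})$, and so $\sum_j|\hat w_j-w_j|=\tilde O(N^{-1/2})$. Consequently $\hat\omega-\bar\omega$ and $\hat\sigma-\bar\sigma$ are $\tilde O(N^{-1/2})$. By (11), the CUSUM process of each $\chi_j$ is $\tilde O(1)$. Replacing $\hat\chi$ by $\chi$ thus changes $Z_n$ by $\tilde O(N^{-1/2})$.

*Step 2: Expansion of the CUSUM process.* Let $Z_n^0$ be the CUSUM process of the variables $\chi(\mathbf Y_b)$. In a block lying after the change, the jump adds
$$h\sqrt{\ell/n}\,\partial\chi(\mathbf Y_b)+\tilde O(1/N)$$
to $\chi(\mathbf Y_b)$. The block containing the change contributes $\tilde O(N^{-1/2})$ to $Z_n$. Each outlier changes one value of $\chi$ by at most $\bar\omega/\sqrt\ell$. In $\sqrt NZ_n(s)$, that value has a coefficient of modulus at most $\max(s,1-s)+1/N$. Since $N\ell/n=1+O(n^{-1/12})$, we obtain from (11), uniformly in $s$,
$$\Big|Z_n(s)-Z_n^0(s)-he\min(s,\theta)\big(1-\max(s,\theta)\big)\Big|\le r\bar\omega\max(s,1-s)+\tilde O(n^{-1/12}).\tag{12}$$

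The variables $\chi(\mathbf Y_b)/\bar\sigma$ are bounded by $\kappa^{3/2}=o(\sqrt N)$. Pass to a subsequence along which $\sqrt v/\bar\sigma\to\gamma\in[0,1]$. By the invariance principle for Lindeberg arrays, $Z_n^0/\bar\sigma$ converges weakly to $\gamma B$.

*Step 3: Size.* For $h=0$, Step 1 and (12) give
$$T_n^\pm(s)\le\frac{\pm Z_n^0(s)}{\bar\sigma\sqrt{s(1-s)}}+o(1),$$
uniformly on compact subsets of $(0,1)$. Since $\gamma\le1$ and both critical values are positive, the limiting robust size of both tests is at most $\alpha$. The sequence of null laws was arbitrary, so this holds uniformly over $\mathcal H_n$.

*Step 4: Power.* Let $h>0$; the other case is symmetric. As $\max(\theta,1-\theta)=\theta(1-\theta)/\theta_*$ and $\rho\ge\rho_0$, (12) gives
$$T_n^+(\theta)\ge\frac{Z_n^0(\theta)}{\bar\sigma\sqrt{\theta(1-\theta)}}+h\sqrt{\theta(1-\theta)}\;\frac{e-\rho\bar\omega}{\bar\sigma}-o(1).\tag{13}$$

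Fix $\psi\in\mathcal T$, and take $j=(\psi,\mu)$ with $|\mu-E\psi_0|\le1/n$. The variable $U=\ell^{-1/2}\sum_i(\psi_i-\mu)$ is bounded in $L_2$, and $\operatorname{var}U\to\sigma^2(\psi)$. Since $\tanh$ is a contraction, $\operatorname{var}\chi_j(\mathbf Y_1)\le\operatorname{var}U$. Furthermore,
$$E\partial\chi_j(\mathbf Y_1)=E\Big[\cosh^{-2}(U/\kappa)\,\frac1\ell\sum_i(D\psi)_i\Big]\to ED\psi .$$
With Lemma C.1, this shows that $\liminf\max_jC_j\ge J(\rho)$.

The variance is a convex functional, and the entropy of $(w_j)$ is $O(\kappa)$. Therefore
$$2(e-\rho\bar\omega)-v\ \ge\ \sum_jw_jC_j\ =\ \kappa^{-2}\Big(\log\sum_je^{\kappa^2C_j}+\sum_jw_j\log w_j\Big)\ \ge\ \max_jC_j-O(1/\kappa).$$
For $0<K<J(\rho)$ and large $n$, we thus have $e-\rho\bar\omega\ge(K+v)/2$.

Along a subsequence with $v\ge1/\kappa$, this gives $(e-\rho\bar\omega)/\bar\sigma\ge\sqrt K$, and $\gamma=1$. Along a subsequence with $v<1/\kappa$, it gives $(e-\rho\bar\omega)/\bar\sigma\ge K\sqrt\kappa/2\to\infty$. In either case, (13) shows that for every real $c$,
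$$\liminf Q_n\big(T_n^+(\theta)>c\text{ under all replacements}\big)\ge\Phi\Big(h\sqrt{\theta(1-\theta)K}-c\Big).$$
Let $K\uparrow J(\rho)$, and take $c=z_\alpha$ for part (A) and $c=c_{\alpha,\epsilon}$ for part (B). ∎
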